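# A short proof of rigidity and quasisymmetric uniformization for Thurston-type maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Pankka and Zheng proved that an expanding Thurston-type map in dimension $n\ge3$ is uniformly quasiregular if and only if it is a Lattès map, and if and only if its visual metrics are quasisymmetric to the Riemannian distance. We give a short proof of both statements. They follow from one estimate on the number of iterates that a continuum needs to reach a definite size.

## 1. Introduction

Throughout, $(M,g)$ is a closed, connected, oriented Riemannian manifold of dimension $n\ge 3$, with distance $d$. Definitions are recalled in Section 2.

**Theorem** (Li–Pankka–Zheng [LPZ]). *Let $f\colon M\to M$ be an expanding sense-preserving branched cover that is of Thurston type or has a cellular sequence.*

**(A)** *The map $f$ is uniformly quasiregular if and only if it is a Lattès map. In that case it is a chaotic Lattès map.*

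**(B)** *Let $\varrho$ be a visual metric for $f$. Then $\mathrm{id}\colon(M,\varrho)\to(M,d)$ is quasisymmetric if and only if $f$ is uniformly quasiregular.*

This contains the main results of [LPZ], Theorems A and B. Section 7 adds the two further equivalent conditions of their Theorem D.

**Previous work.** Martin and Mayer [MM] proved that a uniformly quasiregular map of $\mathbb S^n$, $n\ge 3$, whose conical points have positive measure is a Lattès map. Haïssinsky and Pilgrim [HP] deduced the same for metric coarse expanding conformal (CXC) maps of manifolds. The two-dimensional analogue of (B) is due to Bonk–Meyer [BM] and Haïssinsky–Pilgrim [HP].

The only earlier proof of the Theorem known to us is that of [LPZ]. For (A), it constructs a cellular sequence and bounds the local index using a theorem on the index along continua [Ri, III.5.9]. It then surrounds each cell by a separating continuum, built from "markings" and a Mayer–Vietoris argument. Modulus estimates show that every point is conical, and a manifold version of [MM] is quoted. For (B), it passes from Lattès maps to CXC maps by [HP], then to branched quasisymmetries, and then to the visual metric.

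**What is new.** The statement is not new. The proof has three simplifications.

1. A topological closing lemma (Lemma 3) bounds the local index. The theorem on the index along continua is not needed.
2. The distortion estimate (Proposition 5) comes from Morrey's inequality on round spheres and the openness of $f$. It uses no cells, and it replaces the markings, the separating continua and the modulus estimates.
3. The visual metric is expressed through the same stopping time that appears in this estimate (Lemma 6). So (B) follows directly, without Lattès maps, CXC maps or branched quasisymmetries.

The proofs of (A) and (B) use no result of [LPZ], [MM] or [HP], but several ideas are borrowed. Lemmas 1 and 2 condense arguments from [BM, Chapter 5] and [LPZ, Section 3]. Pulling back a path repeatedly is a standard device in complex dynamics, and the stopping time is a form of the conformal elevator (see [HP]). Section 5 follows the blow-up method of Tukia [Tu] and Martin–Mayer [MM]; we give it in full.

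## 2. Definitions and standard facts

A *branched cover* is a continuous, open, discrete map. Ours are always sense-preserving, which is automatic for positive degree. We write $i(x,f)$ for the local index, $B_f=\{x: i(x,f)\ge2\}$ for the (closed) branch set, and $P_f=\bigcup_{k\ge1}f^k(B_f)$. The map $f$ is *expanding* if there is a finite cover $\mathcal U$ of $M$ by domains such that the diameters of the components of $f^{-k}(V)$, $V\in\mathcal U$, tend to $0$ uniformly as $k\to\infty$.

A *cell decomposition* of a compact set is a finite cover by closed topological cells $\sigma$ whose *open cells* $\sigma^\circ$ are disjoint and whose cell boundaries are unions of cells. The open cells partition the set. A cell that meets $\tau^\circ$ contains $\tau$. Each open cell of a refinement lies in an open cell of the original decomposition. (See [BM, Lemmas 5.2, 5.3, 5.7].) A map is *$(\mathcal C',\mathcal C)$-cellular* if it maps each cell of $\mathcal C'$ homeomorphically onto a cell of $\mathcal C$.

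A branched cover $f$ is of *Thurston type* if $\deg f\ge2$ and there are cell decompositions $\mathcal B$ of $B_f$, $\mathcal P$ and $\mathcal P_0$ of $P_f$, and $\mathcal D_0$ of $M$ such that:

- $\mathcal P_0$ refines $\mathcal P$, and $\mathcal P_0\subset\mathcal D_0$;
- $f|_{P_f}$ is $(\mathcal P_0,\mathcal P)$-cellular and $f|_{B_f}$ is $(\mathcal B,\mathcal P)$-cellular;
- $i(\cdot,f)$ is constant on each open cell of $\mathcal B$.

A *cellular sequence* is a sequence $(\mathcal D_k)_{k\ge0}$ of cell decompositions of $M$ such that $f$ is $(\mathcal D_{k+1},\mathcal D_k)$-cellular for all $k$. Let $m(x,y)$ be the supremum of those $k$ for which $\mathcal D_k$ has intersecting cells $X\ni x$ and $Y\ni y$, with $\sup\emptyset=0$. Requiring $X,Y$ to be $n$-cells changes nothing, since the $n$-cells cover $M$ and so every cell lies in one. A metric $\varrho$ is *visual* if $\varrho\asymp\Lambda^{-m}$ for some cellular sequence and some $\Lambda>1$.

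A continuous map $u\in W^{1,n}_{\rm loc}$ is *$K$-quasiregular* if $\|Du\|^n\le KJ_u$ a.e. The map $f$ is *uniformly quasiregular* (UQR) if all its iterates are $K$-quasiregular for one $K$. A *Lattès map* is a UQR map $f$ for which there exist:

- a discrete group $\Gamma$ of isometries of $\mathbb R^n$;
- a quasiregular map $h\colon\mathbb R^n\to M$ whose nonempty fibres are the $\Gamma$-orbits;
- a similarity $A$ with $A\Gamma A^{-1}\subset\Gamma$ and $f\circ h=h\circ A$.

It is *chaotic* if $\Gamma$ is cocompact and $A$ has ratio greater than $1$. Thus one direction of (A) holds by definition.

A homeomorphism is *quasisymmetric* if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $|x-y|\le t|x-z|$ implies $|x'-y'|\le\eta(t)|x'-z'|$ for the image points. Its inverse is then quasisymmetric too.

We use the following facts about branched covers; see [Ri, I.4 and II.3] and [Vä].

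**(B1)** Let $F\colon M\to M$ be a branched cover, $V$ a domain, and $U$ a component of $F^{-1}(V)$. Then $\sum_{x\in U\cap F^{-1}(y)}i(x,F)$ is positive and independent of $y\in V$. Every $x$ has arbitrarily small *normal neighbourhoods*, that is, such sets $U$ containing no other preimage of $F(x)$. The index is multiplicative under composition.

**(B2)** Every path has an $F$-lift starting at any given preimage of its initial point.

**(B3)** The branch set of a branched cover between $n$-manifolds is nowhere dense and separates no domain.

We also use the following general facts about quasiregular maps. We apply (Q1)–(Q5) in $2$-bi-Lipschitz charts.

**(Q1)** A nonconstant quasiregular map is a branched cover. It is differentiable with $J>0$ a.e., its local inverses are quasiregular, and the chain rule and area formula hold [Ri, Chapters I–II].

**(Q2)** The $K$-quasiregular maps $\mathbb B^n\to\mathbb B^n$ are equicontinuous on compact sets. If $K$-quasiregular maps $u_j$ converge locally uniformly to $u$, then $u$ is $K$-quasiregular, $Du_j\to Du$ weakly in $L^n_{\rm loc}$, and $J_{u_j}\to J_u$ weakly as measures [Ri, III.1.11 and VI.8].

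**(Q3)** If $u$ is nonconstant and $K$-quasiregular, then $|u(y)-u(x)|=O(|y-x|^\mu)$ as $y\to x$, where $\mu=i(x,u)^{1/(n-1)}/K$ [Ri, III.4.7].

**(Q4)** (Liouville's theorem.) A nonconstant $1$-quasiregular map from a domain of $\mathbb R^n$ to $\mathbb R^n$, $n\ge3$, is a Möbius map [Ri, I.2.5].

**(Q5)** Suppose that a branched cover $u$ satisfies, at every $x$,
$$\limsup_{r\to0}\frac{\max_{|y-x|=r}|u(y)-u(x)|}{\min_{|y-x|=r}|u(y)-u(x)|}\le H.$$
Then $u$ is $K$-quasiregular with $K=K(n,H)$ [Ri, II.6].

**(Q6)** Every nonconstant UQR map $f$ of $M$ has an invariant conformal structure. This is a Borel Riemannian metric $G$, uniformly comparable to $g$ and with the same volume form, for which $Df$ is conformal a.e. [IM, Theorem 5.1], [Ka, Section 4].

## 3. Bounded multiplicity

From now on $f$ is as in the Theorem. Let $\mathcal D=\mathcal D_0$, taken from the Thurston-type data or from a cellular sequence. When a visual metric is given, we use the sequence that defines it.

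**Lemma 1.** *For all $k$ and all $\tau\in\mathcal D$, the restriction of $f^k$ to $f^{-k}(\tau^\circ)$ is locally injective.*

*Proof.* For a cellular sequence, $f^{-k}(\tau^\circ)$ is the disjoint union of the finitely many sets $\sigma^\circ=\sigma\cap f^{-k}(\tau^\circ)$, where $\sigma\in\mathcal D_k$ and $f^k(\sigma)=\tau$. They are relatively closed, hence relatively open, and $f^k$ is injective on each.

For a Thurston-type map, call $M\setminus P_f$ and the open cells of $\mathcal P$ *strata*. Each open cell of $\mathcal D$ lies in a stratum. By induction on $k$, it suffices to prove the following for each stratum $\Sigma$: *every $x\in f^{-1}(\Sigma)$ has a relative neighbourhood in $f^{-1}(\Sigma)$ on which $f$ is injective and which lies in one stratum.*

If $\Sigma=M\setminus P_f$, this is clear, since $f^{-1}(\Sigma)$ misses $B_f\cup P_f$. So let $\Sigma$ be an open cell of $\mathcal P$.

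Injectivity is clear if $x\notin B_f$. Otherwise $x\in\beta^\circ$ for some $\beta\in\mathcal B$, and $f\colon\beta^\circ\to\Sigma$ is a homeomorphism. Let $U$ be a normal neighbourhood of $x$. Every $y\in\Sigma$ near $f(x)$ has a preimage in $U\cap\beta^\circ$, of index $i(x,f)$. By (B1) it has no other preimage in $U$. This proves injectivity.

If $x\notin P_f$, a neighbourhood of $x$ lies in $M\setminus P_f$. Otherwise $x\in\sigma^\circ$ for some $\sigma\in\mathcal P_0$, and $f\colon\sigma^\circ\to\Sigma$ is a homeomorphism. By the injectivity just proved, $f^{-1}(\Sigma)$ coincides near $x$ with $\sigma^\circ$, which lies in one stratum. ∎

For each $y\in M$, fix an open ball $V_y$ about $y$ that meets only those cells of $\mathcal D$ which contain $y$. An *$F$-lift* of a cell $\sigma$ is a continuous map $s\colon\sigma\to M$ with $F\circ s=\mathrm{id}$.

**Lemma 2.** *Let $F=f^k$.*

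(a) *The index $i(\cdot,F)$ is locally constant on $F^{-1}(\sigma^\circ)$ for each $\sigma\in\mathcal D$.*

(b) *Each component $U$ of $F^{-1}(V_y)$ contains exactly one preimage $x$ of $y$. Every point of $U$ lies in a lifted cell $s(\sigma)$, $\sigma\in\mathcal D$, that contains $x$.*

*Proof.* Part (a) follows from Lemma 1 and (B1), applied in a small normal neighbourhood.

The map $F\colon F^{-1}(\sigma^\circ)\to\sigma^\circ$ is open, proper and locally injective, so it is a finite covering. Since $\sigma^\circ$ is simply connected, exactly one continuous section passes through each point. Each section extends continuously to $\sigma$. Indeed, its cluster set at a boundary point $w$ is connected, because $\sigma^\circ$ is locally connected at $w$, and it lies in the finite set $F^{-1}(w)$.

Let $z\in F^{-1}(V_y)$ and $F(z)\in\tau^\circ$, so that $y\in\tau$. Let $s_z$ be the unique lift of $\tau$ through $z$, and put $\pi(z)=s_z(y)$. If $z\in s(\sigma)$ for a lift $s$ of any cell $\sigma$, then $\tau\subset\sigma$ and $s|_\tau=s_z$, so $\pi(z)=s(y)$.

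Thus $\pi$ is constant on each of the finitely many relatively closed sets $s(\sigma)\cap F^{-1}(V_y)$. It is therefore a continuous retraction of $F^{-1}(V_y)$ onto the finite set $F^{-1}(y)$, and so is constant on $U$. Since $U$ contains a preimage of $y$ by (B1), part (b) follows. ∎

Fix $\varepsilon>0$ so small that:

- normal coordinates are $2$-bi-Lipschitz on balls of radius $2\varepsilon$;
- every set of diameter at most $\varepsilon$ lies in a member of $\mathcal U$ and in some $V_y$;
- the $f$-image of such a set has diameter less than the injectivity radius of $M$.

By expansion, for every $\delta>0$ there is an integer $c(\delta)\ge1$ such that, for all connected sets $E$,
$$\operatorname{diam}f^k(E)\le\varepsilon\quad\Longrightarrow\quad \operatorname{diam}f^j(E)\le\delta\ \text{ for }0\le j\le k-c(\delta).\tag{1}$$

A path or a cell can be cut into finitely many closed connected pieces of diameter at most $\varepsilon$. By (1), *the diameters of its $f^k$-lifts tend to $0$*, and for minimizing geodesics they do so uniformly. Lifting the geodesics issuing from $f^k(x)$, for a point $x\in W$, gives
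$$f^k(W)=M\quad\text{for every nonempty open }W\text{ and all large }k.\tag{2}$$
In particular $\deg f\ge2$.

**Lemma 3** (closing lemma). *If $f$ has no periodic branch point, then $i(x,f^k)\le N:=(\deg f)^{\#\mathcal D}$ for all $x$ and $k$.*

*Proof.* By multiplicativity, it suffices to show that no orbit visits a set $B_f\cap\sigma^\circ$, $\sigma\in\mathcal D$, twice. Suppose that $x_1$ and $x_0=F(x_1)$ both lie in it, where $F=f^p$ and $p\ge1$.

Join $x_0$ to $x_1$ by a path $\alpha_0$ in $\sigma^\circ$. Inductively, let $\alpha_j$ be an $F$-lift of $\alpha_{j-1}$ starting at $x_j$, and call its endpoint $x_{j+1}$. By Lemma 2(a), $i(\cdot,F^j)$ is constant on $\alpha_j$. Hence, for $j\ge1$, so is
$$i(\cdot,F)=i(\cdot,F^j)\big/\,i(F(\cdot),F^{j-1}).$$
Since $x_1\in B_F$, all $x_j$ with $j\ge1$ lie in $B_F$. Also $d(F(x_{j+1}),x_{j+1})\le\operatorname{diam}\alpha_j\to0$. Any limit point of $(x_j)$ is therefore a fixed point of $F$ in $B_F$. Its $f$-orbit contains a periodic branch point, a contradiction. ∎

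**Proposition 4.** *Let $f$ be UQR. If $E$ is connected and $\operatorname{diam}f^k(E)\le\varepsilon$, then $f^k$ is at most $N$-to-one on $E$.*

*Proof.* A periodic branch point would be fixed by iterates of arbitrarily large index. By (Q3), one of these iterates would map a small ball into itself, contradicting (2). So Lemma 3 applies. The set $E$ lies in a component of some $f^{-k}(V_y)$. By Lemma 2(b) and (B1), the multiplicity of $f^k$ there is at most a single index $i(x,f^k)\le N$. ∎

## 4. The stopping time

A *continuum* is a compact connected set with more than one point. For a continuum $E$, put
$$T(E)=\min\{k\ge0:\operatorname{diam}f^k(E)>\varepsilon\}.$$
By (1), $T(E)\le c(\delta)$ when $\operatorname{diam}E>\delta$. Together with uniform continuity of the iterates, this shows that $T(E)\to\infty$ if and only if $\operatorname{diam}E\to0$. Clearly $T$ can only decrease when $E$ grows, and $T(E)=k+T(f^k(E))$ for $k\le T(E)$.

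**Proposition 5.** *Let $f$ be UQR. For continua $E\subset E'$, put $t=\operatorname{diam}E/\operatorname{diam}E'$. Then:*

(a) *$T(E)-T(E')\le C/t$, with $C$ independent of $E$ and $E'$;*

(b) *$T(E)-T(E')\to\infty$ uniformly as $t\to0$.*

*Proof.* We use Gehring's oscillation inequality: for continuous $u\in W^{1,n}(M)$ and $x\in M$,
$$\int_0^{\varepsilon}\Big(\operatorname*{osc}_{S(x,s)}u\Big)^n\,\frac{ds}{s}\le C_0\int_M|\nabla u|^n.\tag{3}$$
It is Morrey's inequality on the $(n-1)$-dimensional spheres $S(x,s)$, integrated in $s$.

(a) Put $\delta=\varepsilon/5$ and $c=c(\delta)$. Choose $\theta\in(0,\frac12)$ with
$$\delta^n\log\frac1{2\theta}>C_0KN\operatorname{vol}M.$$
Let $r=\operatorname{diam}E$, and let $E^+$ be the closed $\theta r$-neighbourhood of $E$. We claim that
$$T(E^+)\ge T(E)-2c.\tag{4}$$
This implies (a), because $\lceil 1/(\theta t)\rceil$ repetitions of $E\mapsto E^+$ produce a continuum containing $E'$.

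To prove (4), we may assume $T(E)>2c$. Put $k=T(E)-1-c$, so $k\ge c$. By (1), $\operatorname{diam}f^j(E)\le\delta$ for $0\le j\le k$. In particular $r\le\delta$.

*Finding a good sphere.* Let $V$ be the open $2\delta$-neighbourhood of $f^k(E)$, so that $\operatorname{diam}V\le\varepsilon$. Let $U$ be the component of $f^{-k}(V)$ containing $E$. Define
$$u(z)=\max\{0,\ \delta-\operatorname{dist}(f^k(z),f^k(E))\}\quad\text{for }z\in U,$$
and $u=0$ elsewhere. This function vanishes near $\partial U$, so it is continuous and lies in $W^{1,n}(M)$. By Proposition 4,
$$\int_M|\nabla u|^n\le K\int_UJ_{f^k}\le KN\operatorname{vol}M.$$

Let $x\in E$. By (3) and the choice of $\theta$, the oscillation of $u$ is less than $\delta$ on some sphere $S=S(x,s)$ with $\theta r<s<r/2$. This sphere meets $E$, where $u=\delta$. So $u>0$ on $S$, and hence $f^k(S)\subset V$. By (1),
$$\operatorname{diam}f^j(S)\le\delta\quad\text{for }0\le j\le k-c.$$

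*Filling the sphere.* The same bound holds for the ball $B=\overline B(x,s)$, by induction on $j$. It holds for $j=0$. If it holds for $j-1$, then $\operatorname{diam}f^j(B)$ is less than the injectivity radius. Two points realizing this diameter are boundary points of $f^j(B)$, because the geodesic between them stays minimizing when slightly prolonged. As $f^j$ is open, they lie in $f^j(S)$. So $\operatorname{diam}f^j(B)\le\delta$.

These balls cover $E^+$ as $x$ ranges over $E$. Hence $\operatorname{diam}f^j(E^+)\le3\delta\le\varepsilon$ for $j\le k-c$, which is (4).

(b) Take $x\in E$ and $B=\overline B(x,\operatorname{diam}E')$, and put $k=\max\{T(B)-1,0\}$. By (a), $T(E')\le k+1+2C$. If $k>0$, both $B$ and $f^k(B)$ have diameter at most $\varepsilon$. Rescaling $B$ and applying (Q2) shows that $\operatorname{diam}f^k(E)\to0$ uniformly as $t\to0$. For $k=0$ this is trivial. Thus $T(E)-k=T(f^k(E))\to\infty$. ∎

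## 5. Proof of (A)

Let $f$ be UQR, and take $G$ from (Q6). For a quasiregular map $u$ from a Euclidean domain to $M$, let $\|Du\|_G$ be the operator norm from the Euclidean metric to $G$. We always have $\|Du\|_G^n\ge J_u$. Call $u$ *$G$-conformal* if equality holds a.e., that is, if $Du$ is conformal a.e. This property is preserved by postcomposition with $f$ and by precomposition with sense-preserving Möbius maps.

**Step 1: a nonconstant limit.** Choose a point $x$ at which $G$ is approximately continuous, and a sense-preserving linear isometry $L\colon\mathbb R^n\to(T_xM,G_x)$. Put
$$\varphi=\exp_x\circ L,\qquad k(r)=T(\overline B(x,r)),\qquad h_r(z)=f^{k(r)}(\varphi(rz)).$$

Fix $R\ge1$. By Proposition 5(a), there is an integer $l$ such that, for all small $r$, the set $f^{k(r)-l}(\overline B(x,Rr))$ has diameter at most $\varepsilon$. Apply (Q2) and Proposition 4 to $f^{k(r)-l}$, and compose with the fixed map $f^l$. It follows that on each compact set, for small $r$, the maps $h_r$ are equicontinuous and have uniformly bounded multiplicity and distortion.

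Along a sequence $r\to0$, they therefore converge locally uniformly to a quasiregular map $h\colon\mathbb R^n\to M$. It is nonconstant, since each $h_r$ maps the compact set $\{|Lz|_g\le1\}$ onto a set of diameter greater than $\varepsilon$.

**Step 2: $h$ is $G$-conformal.** By invariance of $G$,
$$\|Dh_r(z)\|_G^n=\kappa(rz)J_{h_r}(z),\qquad\text{where }\kappa=\|D\varphi\|_G^n/J_\varphi.$$
By the choice of $x$ and $L$, $\kappa(rz)\to1$ locally in measure. Pass to a subsequence converging a.e. By Egorov's theorem, almost all of $\mathbb R^n$ is covered by countably many compact sets $Z$ on which the convergence is uniform. For each such $Z$,
$$\int_Z\|Dh\|_G^n\le\liminf\int_Z\|Dh_r\|_G^n=\liminf\int_ZJ_{h_r}\le\int_ZJ_h.\tag{5}$$

The last inequality holds because the Jacobians converge weakly and $Z$ is compact. For continuous $G$, the first inequality is weak lower semicontinuity of a convex integral. In general, approximate $G$ in $L^1$ by continuous metrics $G'$, uniformly comparable to $g$. For $u=h$ or $u=h_r$, replacing $G$ by $G'$ changes the integral by at most
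$$C_1\int_Z(|G-G'|\circ u)\,J_u\le C_2\|G-G'\|_{L^1}.$$
Here $C_2$ is independent of $r$ and $G'$, by the area formula and the bound on multiplicities. This proves (5), and so $\|Dh\|_G^n=J_h$ a.e.

By (2), after replacing $h$ by some $f^k\circ h$, we may also assume that $h(\mathbb B^n)=M$.

**Step 3: uniqueness up to similarity.** *Let $v\colon\mathbb R^n\to M$ be nonconstant and $G$-conformal, and let $v(b)=h(a)$ with $a\notin B_h$. Then $v=h\circ\psi$ for a sense-preserving similarity $\psi$ with $\psi(b)=a$.*

Take the local inverse of $h$ at $a$. Then $h^{-1}\circ v$ is $1$-quasiregular near $b$, so by (Q4) it is a Möbius map $\psi$. By (B3), the open set $\Omega=\mathbb R^n\setminus(B_v\cup\{\psi^{-1}(\infty)\})$ is connected and dense.

Let $W\neq\emptyset$ be the interior of $\{z\in\Omega: v(z)=h(\psi(z))\}$. Near a point $w\in\Omega\cap\overline W$, the map $v^{-1}\circ h\circ\psi$ is Möbius by (Q4). It is the identity on a nonempty open set, so $w\in W$. Hence $W=\Omega$, and by continuity $v=h\circ\psi$ off the pole of $\psi$.

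In particular, since $f\circ h$ is surjective and $G$-conformal, $f\circ h=h\circ A$ for some Möbius map $A$.

Suppose that, for some $v$, the map $\psi$ does not fix $\infty$. Then $h=v\circ\psi^{-1}$ near $\infty$, so $h$ extends to a quasiregular map $\mathbb S^n\to M$. The identity $f\circ h=h\circ A$ gives $\deg f\cdot\deg h=\deg h>0$, contradicting $\deg f\ge2$. So every such $\psi$, including $A$, is a similarity.

**Step 4: the group.** Let $\Gamma$ be the group of sense-preserving similarities $\gamma$ with $h\circ\gamma=h$. It contains no contraction, since otherwise $h=\lim h\circ\gamma^j$ would be constant. So it is a closed group of isometries. It is discrete because $h$ is injective on some ball.

Suppose $h(a)=h(b)$. Choose $a_j\to a$ outside $B_h$. By openness there are $b_j\to b$ with $h(b_j)=h(a_j)$. Step 3 gives $\gamma_j\in\Gamma$ with $\gamma_j(b_j)=a_j$, and a subsequential limit $\gamma\in\Gamma$ maps $b$ to $a$. So the fibres of $h$ are the $\Gamma$-orbits. Since $h(\mathbb B^n)=M$, the group $\Gamma$ is cocompact, and hence $h$ is uniformly continuous.

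For $\gamma\in\Gamma$ we have
$$hA\gamma A^{-1}=fh\gamma A^{-1}=fhA^{-1}=h,$$
so $A\Gamma A^{-1}\subset\Gamma$. Finally, if $A$ had ratio at most $1$, the sets $f^k(h(B))=h(A^kB)$ would stay small for a small ball $B$, contradicting (2). Thus $f$ is a chaotic Lattès map. ∎

*Remark.* Sections 4 and 5 use the cells only through Proposition 4. So every expanding UQR map of $M$ that satisfies the conclusion of Proposition 4, for some $\varepsilon$ and $N$, is a chaotic Lattès map.

## 6. Proof of (B)

For $x\ne y$, let $T(x,y)$ be the maximum of $T(\alpha)$ over all paths $\alpha$ from $x$ to $y$. Call a maximizing path *optimal*. Note that $T(x,y)\to\infty$ if and only if $d(x,y)\to0$. The next lemma does not assume quasiregularity.

**Lemma 6.** *We have $\varrho(x,y)\asymp\Lambda^{-T(x,y)}$ for $x\neq y$, and $\operatorname{diam}_\varrho E\asymp\Lambda^{-T(E)}$ for continua $E$.*

*Proof.* By uniqueness of sections, the cells of $\mathcal D_k$ are exactly the images of the $f^k$-lifts of the cells of $\mathcal D$. In particular their diameters tend to $0$.

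Let $E$ be a continuum containing $x$ and $y$. If $k=T(E)-1\ge0$, then $f^k(E)$ lies in some $V_w$. By Lemma 2(b), $x$ and $y$ lie in intersecting cells of $\mathcal D_k$. So in all cases $m(x,y)\ge T(E)-1$.

Conversely, let $X\ni x$ and $Y\ni y$ be intersecting cells of $\mathcal D_k$. Then $f^j(X\cup Y)$ is a union of two intersecting cells of $\mathcal D_{k-j}$. It has diameter at most $\varepsilon$ once $k-j$ exceeds a constant $k_0$. Since $X\cup Y$ is path-connected, $T(x,y)\ge k-k_0$.

This gives $T(x,y)-1\le m(x,y)\le T(x,y)+k_0$, and also the upper bound on $\operatorname{diam}_\varrho E$. For the lower bound, choose $x,y\in E$ whose images under $f^{T(E)}$ are more than $\varepsilon$ apart. Then $T(x,y)\le T(E)$. ∎

**UQR implies quasisymmetric.** Let $0<d(x,y)\le t\,d(x,z)$. Let $E$ be a minimizing geodesic from $x$ to $y$, let $\alpha$ be an optimal path from $x$ to $z$, and put $E'=E\cup\alpha$. Then $\operatorname{diam}E\le t\operatorname{diam}\alpha$, and
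$$T(x,z)-T(x,y)\le\big[T(\alpha)-T(E')\big]-\big[T(E)-T(E')\big].$$
By Proposition 5, the first bracket is at most $C(1+t)$. The second is nonnegative and tends to $\infty$ uniformly as $t\to0$. By Lemma 6, $\varrho(x,y)/\varrho(x,z)$ is therefore bounded by a finite nondecreasing function of $t$ that tends to $0$ with $t$. Such a function is dominated by a homeomorphism $\eta$ of $[0,\infty)$, so the identity is quasisymmetric.

**Quasisymmetric implies UQR.** Fix $F=f^k$ and $x\in M$. We claim that, for $y\ne x$ close to $x$,
$$T(x,y)=k+T(F(x),F(y)).\tag{6}$$
For such $y$ we have $T(x,y)\ge k$, and applying $F$ to an optimal path gives "$\le$".

For "$\ge$", take a normal neighbourhood $U$ of $x$ for $F$ with $\operatorname{diam}f^j(U)\le\varepsilon$ for all $j\le k$. If $y$ is close to $x$, an optimal path from $F(y)$ to $F(x)$ has large $T$, hence small diameter, and so lies in $F(U)$. A lift $\alpha$ starting at $y$ stays in $U$, and so ends at $x$. It satisfies $T(\alpha)=k+T(F(x),F(y))$. This proves (6).

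By (6) and Lemma 6,
$$\varrho(F(x),F(y))\asymp\Lambda^k\varrho(x,y)\quad\text{for }y\text{ near }x,$$
with constants independent of $k$ and $x$. Now apply the quasisymmetry of the identity in both directions. For $y,z$ near $x$,
$$d(x,y)\le4\,d(x,z)\quad\Longrightarrow\quad d(F(x),F(y))\le H\,d(F(x),F(z)),$$
with $H$ independent of $k$ and $x$. By (Q5), applied in $2$-bi-Lipschitz charts, $f$ is UQR. ∎

## 7. The other two conditions in Theorem D of [LPZ]

Theorem D of [LPZ] lists two further equivalent conditions. Neither was needed above.

The first is that $f$ is metric CXC. Its equivalence with being a chaotic Lattès map is the earlier result [HP, Theorems 4.4.3 and 4.4.4], which [LPZ] also quotes.

The second is that $f$ is a *uniform expanding branched quasisymmetry*. This means that $\mathcal U$ and a homeomorphism $\eta$ can be chosen so that
$$\frac{\operatorname{diam}f^k(E)}{\operatorname{diam}f^k(E')}\le\eta\Big(\frac{\operatorname{diam}E}{\operatorname{diam}E'}\Big)\tag{7}$$
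for all $k\ge1$ and all intersecting continua $E,E'$ with $f^k(E\cup E')$ inside a member of $\mathcal U$. We check that this is equivalent to quasisymmetry of the identity.

Suppose the identity is quasisymmetric, and take a finite cover by balls of diameter at most $\varepsilon$. If $\operatorname{diam}f^k(E)\le\varepsilon$, then (1) gives $0\le k+T(f^k(E))-T(E)\le c(\varepsilon)$. By Lemma 6, (7) holds for $\varrho$-diameters with a linear $\eta$. An $\eta'$-quasisymmetry turns a ratio $t$ of diameters of intersecting continua into a ratio at most $2\eta'(2t)$. So (7) holds for $d$ as well.

Conversely, assume (7), and choose $\varepsilon$ for this cover. For $E\subset E'$ with diameter ratio $t$, put $k=\max\{T(E')-1,0\}$. Then $\operatorname{diam}f^k(E')$ is bounded below by a positive constant. By (7), used in both orders, $\operatorname{diam}f^k(E)$ is bounded below in terms of $t$ and tends to $0$ with $t$; for $k=0$ this is trivial. Since $T(E)=k+T(f^k(E))$, the conclusions of Proposition 5 hold, with some nonincreasing function of $t$ in place of $C/t$. That is all Section 6 used to prove quasisymmetry.
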